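\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=31mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Cut}{\operatorname{Cut}}

\title[Cut times of contact Hamilton--Jacobi equations]{Cut times of contact Hamilton--Jacobi equations:\\ realization, uniqueness, and backward stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
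The final profile of a viscosity solution of a convex Hamilton--Jacobi equation does not determine its initial datum. We show that the missing information is the cut time function, which records how long the characteristic from each initial point remains minimizing. For every contact Tonelli Hamiltonian and every reachable profile, each upper semicontinuous function satisfying one necessary condition is the cut time of a datum that reaches this profile. For classical and discounted Hamiltonians the datum is unique, and the correspondence is a homeomorphism. For general contact Hamiltonians we prove uniqueness, with a Lipschitz estimate backward in time, as soon as one of the data is semiconcave. We also reconstruct the solution by an explicit scheme of Lax--Oleinik operators. For an autonomous Tonelli Hamiltonian whose weak KAM solution is unique up to constants, the cut time alone determines the datum up to a constant. The proofs combine Perron's method with two comparison arguments along calibrated curves.
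\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the information that is lost when a viscosity solution develops singularities. Let $M$ be a closed connected Riemannian manifold and let $H$ be a time-dependent contact Tonelli Hamiltonian, as specified in Section~\ref{sec:prelim}. The solution of
\begin{equation}\label{HJ}\tag{HJ}
 \partial_tu+H(t,x,D_xu,u)=0\quad\text{in }(0,\infty)\times M,\qquad u(0,\cdot)=\phi,
\end{equation}
is given by the negative Lax--Oleinik operator, $u(t,\cdot)=T^t\phi$. Values of $\phi$ are transported along calibrated curves, and a value no longer influences the solution once its curve has reached the cut locus. For this reason $T^b$ is far from injective. The \emph{cut time} $\tau_\phi(y)\in[0,\infty]$ is the supremum of the times $t$ for which a calibrated curve on $[0,t]$ starts at $y$. For a horizon $b$ we write $\tau^b_\phi=\min\{\tau_\phi,b\}$.

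The failure of backward uniqueness has been studied in detail. Reversible solutions were considered in \cite{BCJS}. The set of all data that reach a given profile $g$ was described in \cite{CP,EZ,CPS,CCH}, and for contact Hamiltonians by Cai, Cheng and Shi \cite{CCS}. It consists of the functions that lie above the backward solution $\breve T^bg$ and agree with it on a compact set $E^*(g)$. These results measure the ambiguity of the backward problem. They do not say which further observation of the solution removes it.

The cut time has a separate literature. It is Lipschitz for smooth Dirichlet data and for Riemannian distance functions \cite{IT,LN,CR}. For rough data it is upper semicontinuous \cite{CCF,CCHW}, and near the cut locus it is comparable to the reciprocal of a pointwise $C^{1,1}$ modulus of $\phi$ \cite{CCHW}. Its superlevel sets are bi-Lipschitz images of graphs of reachable gradients \cite[Theorem~4.3]{CCS}. The authors of \cite{CCS} propose the level structure of the cut time as a tool for studying irreversibility. All these results derive properties of $\tau_\phi$ from $\phi$.

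We go in the opposite direction and treat $\tau_\phi=\theta$ as an equation for $\phi$. For $H=|p|^2/2$ on a flat torus and $\phi\in C^2$, lifted to Euclidean space, this equation reads
\[
 \sup_{z\ne y}\frac{2\,[\phi(y)+D\phi(y)\cdot(z-y)-\phi(z)]}{|z-y|^2}=\frac1{\theta(y)} .
\]
It is nonlocal and degenerate elliptic. We show that it is solvable under the necessary conditions alone, and that it supplies the datum missing from the backward problem. We know of no earlier result of this kind, even for the quadratic Hamiltonian in several variables. The natural class of data is
\[
 \D=\{\phi:M\to(-\infty,+\infty]\ :\ \phi\text{ is lower semicontinuous},\ \phi\not\equiv+\infty\}.
\]
We call $H$ \emph{conformal} if $H_u$ depends only on $t$. This includes all Tonelli Hamiltonians $H(t,x,p)$ under the standing assumptions, and their discounted versions.

\medskip
\noindent\textbf{Main results.}
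\begin{itemize}[leftmargin=*]
\item \emph{Realization of cut times (Theorem~\ref{thm:exist}).} Let $g$ be reachable at time $b$. A function $\theta:M\to[0,b]$ equals $\tau^b_\phi$ for some $\phi\in\D$ with $T^b\phi=g$ if and only if $\theta$ is upper semicontinuous and $\theta=b$ on $E^*(g)$. This holds for every contact Tonelli Hamiltonian.

\item \emph{Comparison and uniqueness (Theorem~\ref{thm:conformal}, Corollary~\ref{cor:unique}).} Suppose that $H$ is conformal, or that one of $\phi_1,\phi_2\in\D$ is semiconcave. Then
\[
 \tau^b_{\phi_1}\le\tau^b_{\phi_2}\quad\text{and}\quad T^b\phi_2\le T^b\phi_1\qquad\Longrightarrow\qquad\phi_2\le\phi_1 .
\]
In particular, the final profile and the cut time determine the initial datum.

\item \emph{Backward stability (Theorems~\ref{thm:stab} and~\ref{thm:homeo}).} If one datum is semiconcave and $0<a<b$, then
\[
 \max_{a\le t\le b}\|T^t\phi_1-T^t\phi_2\|_\infty\le C\bigl(\|T^b\phi_1-T^b\phi_2\|_\infty+\mathsf d(\tau^b_{\phi_1},\tau^b_{\phi_2})\bigr),
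\]
where $\mathsf d$ is the Hausdorff distance between hypographs. For conformal $H$, the map $\phi\mapsto(T^b\phi,\tau^b_\phi)$ is a homeomorphism from $\D$, with $\Gamma$-convergence, onto the set of pairs $(g,\theta)$ described above.

\item \emph{Reconstruction and infinite horizon (Corollary~\ref{cor:scheme}, Theorem~\ref{thm:infinite}).} The solution is the limit of an explicit backward scheme. If $H(x,p)$ has a unique weak KAM solution up to constants, then $\phi\mapsto\tau_\phi$ is a bijection from $\D/\R$ onto the upper semicontinuous functions $M\to[0,\infty]$ that attain the value $\infty$. This applies to $|p|^2/2$ on every closed manifold.

\item \emph{Rectifiability (Corollary~\ref{cor:nonrect}).} On the circle, every contact Tonelli Hamiltonian has a solution with Lipschitz datum whose cut locus is not countably rectifiable. So the rectifiability left open in \cite[Remark~4.4]{CCS} fails in general.
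\end{itemize}

One case is not settled. If $H$ is not conformal, we do not know whether two data, neither of them semiconcave, can share their final profile and their cut time. This can only be an effect of the initial instant, since solutions are semiconcave at positive times (Remark~\ref{rem:positive}).

Existence is obtained by Perron's method, in the spirit of Ishii \cite{Is}. The commutator identities of \cite{CCH,CCS} replace test functions. Uniqueness is more delicate, because $\theta$ may be discontinuous and no strict subsolution is available. In the conformal case we show that the maximum of $u_2-u_1$, suitably normalized, cannot decrease. In the general contact case two calibrated curves from one point carry different exponential weights, and that argument breaks down. We then compare the solutions at shifted times, a variant of the doubling of variables \cite{CIL}, and absorb the mismatch of the weights in a quadratic gain that comes from semiconcavity.

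Section~\ref{sec:prelim} fixes the setting and records the basic properties of the cut time. Section~\ref{sec:exist} treats existence and Section~\ref{sec:unique} treats comparison and stability. The applications are in Section~\ref{sec:appl}. Two estimates on the fundamental solutions are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fundamental solutions and Lax--Oleinik operators}
We adopt the hypotheses of \cite{CCS}. The Lagrangian $L(t,x,v,u)$ and its Legendre dual $H(t,x,p,u)$ are of class $C^2$, and the following hold on each compact time interval.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $L$ is strictly convex in $v$.
\item $L(t,x,v,0)$ lies between two superlinear functions of $|v|$, up to additive constants.
\item $|L_u|\le\kappa$ for some constant $\kappa$.
\item $|L_t|\le c_1+c_2L$ for some constants $c_1,c_2\ge0$.
\end{enumerate}
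Along a curve $\xi:[0,t]\to M$ from $y$ to $x$, consider the scalar equation
\begin{equation}\label{eq:scalar}
 \dot U(s)=L(s,\xi(s),\dot\xi(s),U(s)).
\end{equation}
Let $A(t,y,x,r)$ be the infimum of $U(t)$ over all such curves when $U(0)=r$. Let $\breve A(t,y,x,r)$ be the supremum of $U(0)$ when $U(t)=r$. We use two facts from Herglotz' variational principle; see \cite{CCJWY,CHW} and \cite[Proposition~2.1, Lemma~3.9, Appendix~A]{CCS}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $A$ and $\breve A$ are continuous for $t>0$. As functions of $r$ they are inverse to each other, with difference quotients in $[e^{-\kappa t},e^{\kappa t}]$. The two problems have the same optimal curves at corresponding values of $r$.
\item Optimal curves exist. With $P=L_v(s,\gamma,\dot\gamma,U)$, the \emph{lift} $(\gamma,P,U)$ of an optimal curve $\gamma$ solves
\[
 \dot\gamma=H_p,\qquad\dot P=-H_x-H_uP,\qquad\dot U=\langle P,H_p\rangle-H .
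\]
If $t$ ranges in a compact subset of $(0,\infty)$ and $U(t)$ is bounded, these lifts stay in a compact set.
\end{enumerate}
We write $\Phi_H^{s,t}$ for the flow of this system and $\pi$ for the projection onto $M$.

Set $A(t,y,x,+\infty)=+\infty$. For $\phi\in\D$, $g\in C(M)$ and $t>0$, define
\[
 T^t\phi(x)=\min_{y\in M}A(t,y,x,\phi(y)),\qquad \breve T^tg(y)=\max_{x\in M}\breve A(t,y,x,g(x)).
\]
Both operators preserve order. By (F1), $\breve T^tg\le\phi$ if and only if $g\le T^t\phi$. As in \cite[Proposition~3.10]{CCS}, it follows that
\begin{equation}\label{eq:comm}
 \breve T^tT^t\phi\le\phi,\qquad T^t\breve T^tT^t\phi=T^t\phi,\qquad\breve T^tT^t\breve T^tg=\breve T^tg .
\end{equation}

Fix $0<a<b$. For large $R$, replacing $\phi$ by $\min\{\phi,R\}$ changes neither $T^t\phi$ nor its minimizers for $t\in[a,b]$. Hence the results of \cite[Section~2]{CCS} on bounded lower semicontinuous data apply to $\D$. The function $u(t,x)=T^t\phi(x)$ is a locally semiconcave viscosity solution for $t>0$. Its sup norm and Lipschitz constant on $[a,b]\times M$ are controlled by $H,a,b$ and $|\min\phi|$. Conversely, (F1) bounds $|\min\phi|$ in terms of $\|T^b\phi\|_\infty$. The function $\breve T^tg$ is Lipschitz and semiconvex. Semiconcavity and semiconvexity are always meant with linear modulus. For two solutions and $0<t_0\le t$, the Markov property and scalar comparison give
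\begin{equation}\label{eq:forward}
 \max_M\,(u_2-u_1)(t,\cdot)\le e^{\kappa(t-t_0)}\max_M\,(u_2-u_1)^+(t_0,\cdot).
\end{equation}

The next two lemmas are proved in Appendix~\ref{app}. Differences of points are taken in the charts of a fixed finite atlas.

\begin{Lem}\label{lem:initial}
For $\phi\in\D$ and $x\in M$, one has $T^t\phi(x)\to\phi(x)$ as $t\downarrow0$.
\end{Lem}

\begin{Lem}\label{lem:support}
Given $0<a<b$ and $R>0$, there are $\delta,C>0$ with the following property. Let $(\gamma,P,U)$ be the lift of an optimal curve on $[0,t]$ from $y$ to $x$, where $t\in[a,b]$ and $|U(t)|\le R$. Put
\begin{equation}\label{eq:pqnu}
 p=P(0),\qquad q=-H(t,x,P(t),U(t)),\qquad\nu=\exp\Bigl(-\int_0^tH_u(s,\gamma,P,U)\,ds\Bigr).
\end{equation}
Then, whenever $|z-y|,|\sigma|,|\rho|\le\delta$,
\[
 \breve A(t+\sigma,z,x,U(t)+\rho)\ge U(0)+p\cdot(z-y)+\frac{\rho-q\sigma}{\nu}-C\bigl(|z-y|^2+\sigma^2+\rho^2\bigr).
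\]
\end{Lem}

\subsection{Calibrated curves and the cut time}
Let $\phi\in\D$ and $u=T^t\phi$. A curve $\gamma:[0,t]\to M$ from $y$ to $x$ is \emph{calibrated} if $u(t,x)=A(t,y,x,\phi(y))$ and $\gamma$ is optimal for the right-hand side. Each point $(t,x)$ with $t>0$ is the end of a calibrated curve, and initial segments of calibrated curves are calibrated. We recall the following from \cite[Theorem~2.10]{CCS}.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item If $\gamma$ is calibrated on $[0,t]$, then $(q,P(t))\in D^+u(t,\gamma(t))$, with $q$ as in \eqref{eq:pqnu}.
\item If $\gamma$ is calibrated on $[0,t']$ and $0<t<t'$, then $\gamma|_{[0,t]}$ is the only calibrated curve ending at $(t,\gamma(t))$.
\end{enumerate}
The cut locus $\Cut(u)$ is the set of points $(t,x)$, $t>0$, that are not interior points of any calibrated curve.

\begin{defn}
For $t>0$, let $E_t(\phi)$ be the set of initial points of the calibrated curves on $[0,t]$. The \emph{cut time} of $\phi$ is $\tau_\phi(y)=\sup\{t>0:y\in E_t(\phi)\}$, with $\sup\varnothing=0$.
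\end{defn}

This is the function $\tau_u(0,\cdot)$ of \cite{CCS}. It vanishes wherever $\phi=+\infty$.

\begin{Lem}\label{lem:basic}
Let $\phi\in\D$ and $t>0$.
\begin{enumerate}
\item The set $E_t(\phi)$ is nonempty and compact, and
\[
 E_t(\phi)=\{\tau_\phi\ge t\}=\{\breve T^tT^t\phi=\phi\}.
\]
In particular, $\tau_\phi$ is upper semicontinuous.
\item Let $\{\psi_i\}\subset\D$ be a family with $\psi_i\le\phi$. If $y\in E_t(\psi_i)$ for all $i$ and $\sup_i\psi_i(y)=\phi(y)$, then $y\in E_t(\phi)$.
\item If $\phi=\breve T^tg$ with $g\in C(M)$, or $\phi=\breve A(t,\cdot,x,r)$, then $\tau_\phi\ge t$ on $M$.
\end{enumerate}
\end{Lem}
\begin{proof}
By (F1), $y\in E_t(\phi)$ exactly when $\phi(y)=\breve A(t,y,x,u(t,x))$ for some $x$. By \eqref{eq:comm}, this means $\breve T^tT^t\phi(y)=\phi(y)$. The set of triples $(t,y,x)$ with $A(t,y,x,\phi(y))\le u(t,x)$ is closed in $(0,\infty)\times M^2$, and the sets $E_t(\phi)$ decrease in $t$. This gives (i).

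For (ii), take the supremum over $i$ in
\[
 \psi_i(y)=\breve T^tT^t\psi_i(y)\le\breve T^tT^t\phi(y)\le\phi(y).
\]
The first case of (iii) follows from \eqref{eq:comm}. In the second case $A(t,y,x,\phi(y))=r$ for every $y$, so every $y$ is a minimizer for $T^t\phi(x)$.
\end{proof}

\subsection{Reachable profiles}
A function $g$ is \emph{reachable} at time $b$ if $g=T^b\phi$ for some $\phi\in\D$, and then $\phi$ is called a \emph{control} of $g$. Such a $g$ is semiconcave, and by \eqref{eq:comm} its least control is $\breve T^bg$.

If $g$ is differentiable at $x$, then (C1) shows that, for every control, the calibrated curve ending at $(b,x)$ starts at
\[
 y(x)=\pi\,\Phi_H^{b,0}(x,Dg(x),g(x)).
\]
Let $E^*(g)$ be the closure of the set of these points. It is the set that appears in \cite[Corollary~4.8]{CCS}. We need the following version of that result for data in $\D$.

\begin{Lem}\label{lem:control}
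Let $g$ be reachable at time $b$ and put $v=\breve T^bg$. Every control $\phi$ of $g$ satisfies $E^*(g)\subset E_b(\phi)$ and $\phi=v$ on $E_b(\phi)$. Conversely, if $\phi\in\D$, $\phi\ge v$, and $\phi=v$ on $E^*(g)$, then $\phi$ is a control of $g$.
\end{Lem}
\begin{proof}
The closed set $E_b(\phi)$ contains every $y(x)$, and on it $\phi=\breve T^bT^b\phi=v$. For the converse, $T^b\phi\ge T^bv=g$. Where $g$ is differentiable, $y(x)$ is a minimizer for $T^bv(x)$, so
\[
 T^b\phi(x)\le A\bigl(b,y(x),x,v(y(x))\bigr)=g(x).
\]
These points are dense, and both sides are continuous.
\end{proof}

\section{Prescribing the cut time}\label{sec:exist}

The construction works for an infinite horizon as well, with $\tau_\phi^\infty=\tau_\phi$.

\begin{Pro}\label{prop:perron}
Let $b\in(0,\infty]$ and let $\theta:M\to[0,b]$ be upper semicontinuous, with $E=\{\theta=b\}$ nonempty. Let $v\in C(M)$ satisfy $\tau_v\ge b$ on $M$. Put
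\[
 \mathcal S=\{\psi\in\D:\ \psi\le v\text{ on }E,\ \ \tau_\psi\ge\theta\text{ on }M\},\qquad\phi=\sup_{\psi\in\mathcal S}\psi .
\]
Then $\phi\in\D$, $\phi\ge v$, $\phi=v$ on $E$, and $\tau^b_\phi=\theta$ at every point of $M$.
\end{Pro}
\begin{proof}
Since $v\in\mathcal S$, we have $\phi\ge v$, with equality on $E$. A supremum of lower semicontinuous functions is lower semicontinuous, so $\phi\in\D$. If $t$ is finite and $0<t\le\theta(y)$, then $y\in E_t(\psi)$ for all $\psi\in\mathcal S$. Lemma~\ref{lem:basic}(ii) gives $y\in E_t(\phi)$. Thus $\tau_\phi\ge\theta$ and $\phi\in\mathcal S$.

Suppose that $\theta(y)<t<\tau_\phi^b(y)$ for some $y$ and $t$. The set $N=\{\theta<t\}$ is an open neighborhood of $y$, disjoint from $E$. Choose a calibrated curve $\gamma$ from $y$ that extends beyond time $t$. Put $x=\gamma(t)$ and
\[
 c_\varepsilon(z)=\breve A\bigl(t,z,x,T^t\phi(x)+\varepsilon\bigr),\qquad\varepsilon\ge0 .
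\]
By (C2), $y$ is the only minimizer for $T^t\phi(x)$. Therefore $c_0(y)=\phi(y)$, and $c_0<\phi$ at all other points. The function $\phi-c_0$ is lower semicontinuous on the compact set $M\setminus N$, so $c_\varepsilon<\phi$ there for some $\varepsilon>0$.

Let $\psi=\max\{\phi,c_\varepsilon\}$. On $E$ it equals $v$. At a point $z$ where $\psi(z)=\phi(z)$, Lemma~\ref{lem:basic}(ii) gives $\tau_\psi(z)\ge\tau_\phi(z)\ge\theta(z)$. Any other point $z$ lies in $N$ and has $\psi(z)=c_\varepsilon(z)$, so parts (ii) and (iii) of the same lemma give $\tau_\psi(z)\ge t>\theta(z)$. Hence $\psi\in\mathcal S$. But $\psi(y)=c_\varepsilon(y)>\phi(y)$, which contradicts the definition of $\phi$.
\end{proof}

From now on $b$ is finite, unless stated otherwise. A pair $(g,\theta)$ is \emph{admissible} if $g$ is reachable at time $b$, the function $\theta:M\to[0,b]$ is upper semicontinuous, and $\theta=b$ on $E^*(g)$.

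\begin{The}[Realization of cut times]\label{thm:exist}
There exists $\phi\in\D$ with
\begin{equation}\label{eq:backward}
 T^b\phi=g,\qquad\tau_\phi^b=\theta
\end{equation}
if and only if $(g,\theta)$ is admissible. In that case \eqref{eq:backward} has a greatest solution. If $\inf\theta>0$, every solution is Lipschitz and semiconvex.
\end{The}
\begin{proof}
Necessity follows from Lemmas~\ref{lem:basic}(i) and~\ref{lem:control}. For an admissible pair, apply Proposition~\ref{prop:perron} with $v=\breve T^bg$, which is allowed by Lemma~\ref{lem:basic}(iii). The resulting function $\phi$ is a control of $g$ by Lemma~\ref{lem:control}. By the same lemma every solution of \eqref{eq:backward} belongs to $\mathcal S$, so $\phi$ is the greatest one. If $\theta\ge t>0$ on $M$, every solution satisfies $\phi=\breve T^tT^t\phi$, which gives the last assertion.
\end{proof}

\section{Comparison and backward stability}\label{sec:unique}

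In this section $\phi_1,\phi_2\in\D$ and $u_i(t,\cdot)=T^t\phi_i$. We will repeatedly use the inequality
\begin{equation}\label{eq:dom}
 \phi_i(z)\ge\breve A(t,z,x,u_i(t,x))\qquad(t>0,\ z,x\in M).
\end{equation}

\subsection{Conformal Hamiltonians}
If $H$ is conformal, the weight in \eqref{eq:pqnu} is a function $\nu(t)$ of time alone. Equation \eqref{eq:scalar} is then affine in $U$, so
\begin{equation}\label{eq:affine}
 A(t,y,x,r+c)=A(t,y,x,r)+\nu(t)c,\qquad\breve A(t,y,x,r+c)=\breve A(t,y,x,r)+c/\nu(t).
\end{equation}

\begin{The}\label{thm:conformal}
Let $H$ be conformal and let $\tau^b_{\phi_1}\le\tau^b_{\phi_2}$. Then
\[
 m(t)=\nu(t)^{-1}\max_M\,(u_2-u_1)(t,\cdot)
\]
is constant on $(0,b]$, and $\phi_2\le\phi_1+m(b)$.
\end{The}
\begin{proof}
The function $m$ is continuous. It is nonincreasing by the Markov property and \eqref{eq:affine}. It suffices to prove that, for each fixed $t\in(0,b)$,
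\begin{equation}\label{eq:dini}
 m(t+\eta)\ge m(t)-o(\eta)\qquad\text{as }\eta\downarrow0 .
\end{equation}
Indeed, a continuous function whose lower right Dini derivative is everywhere nonnegative is nondecreasing. The inequality between the data then follows from Lemma~\ref{lem:initial}.

Let $x$ be a maximum point of $(u_2-u_1)(t,\cdot)$ and put $f=u_1(\cdot,x)$. Choose a $u_1$-calibrated curve on $[0,t+\eta]$ that ends at $x$. Let $y_\eta$ be its initial point and let $q_\eta$ be as in \eqref{eq:pqnu}. By (C1), $q_\eta\in D^+f(t+\eta)$. Since $f$ is a semiconcave function of one variable, $q_\eta$ tends to the right derivative $f'(t+)$. Hence
\[
 f(t)-f(t+\eta)+\eta q_\eta=o(\eta).
\]
Lemma~\ref{lem:support}, with $z=y_\eta$, $\sigma=-\eta$ and $\rho=f(t)-f(t+\eta)$, therefore gives
\[
 \breve A(t,y_\eta,x,u_1(t,x))\ge\phi_1(y_\eta)-o(\eta).
\]
Now $u_2(t,x)=u_1(t,x)+\nu(t)m(t)$. From \eqref{eq:dom} and \eqref{eq:affine} we obtain
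\begin{equation}\label{eq:transfer}
 \phi_2(y_\eta)\ge\phi_1(y_\eta)+m(t)-o(\eta).
\end{equation}

We have $\tau_{\phi_1}(y_\eta)\ge t+\eta$, so the hypothesis gives $y_\eta\in E_{t+\eta}(\phi_2)$ when $t+\eta\le b$. Let $x'$ be the endpoint of a $u_2$-calibrated curve on $[0,t+\eta]$ from $y_\eta$. Then
\begin{align*}
 (u_2-u_1)(t+\eta,x')&\ge A(t+\eta,y_\eta,x',\phi_2(y_\eta))-A(t+\eta,y_\eta,x',\phi_1(y_\eta))\\
 &=\nu(t+\eta)\,(\phi_2-\phi_1)(y_\eta).
\end{align*}
Together with \eqref{eq:transfer}, this is \eqref{eq:dini}.
\end{proof}

In particular, $\nu(t)^{-1}T^t$ preserves the uniform distance between data that have the same function $\tau^b$, for all $t\le b$.

\subsection{General contact Hamiltonians}
The preceding proof moves a difference of values backward along one curve and forward along another. In general the two weights differ, and the loss is not $o(\eta)$. The next theorem compensates for this loss when one datum is semiconcave. It also allows errors in the cut times.

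\begin{The}[Backward stability]\label{thm:stab}
Let $0<a<b$, and suppose that one of $\phi_1,\phi_2\in\D$ is semiconcave. Let $s\ge0$ be such that
\begin{equation}\label{eq:close}
 \text{for each }y\in M\text{ there is }y'\in M\text{ with }d(y,y')\le s\text{ and }\tau^b_{\phi_2}(y')\ge\tau^b_{\phi_1}(y)-s .
\end{equation}
Then
\[
 \max_{[a,b]\times M}(u_2-u_1)\le C\Bigl(s+\max_M\,(u_2-u_1)^+(b,\cdot)\Bigr).
\]
The constant $C$ depends only on $M,H,a,b$, a bound for $|\min\phi_1|+|\min\phi_2|$, and the semiconcavity constant.
\end{The}

Throughout the proof, $c$ and $C$ denote positive constants with this dependence, and $\Lambda\ge1$ is a Lipschitz constant of $u_1$ and $u_2$ on $[a,b]\times M$. For $\eta>0$ and $a\le t\le b-\eta$, put
\[
 \mu(t)=\max_{x\in M}\,\bigl[u_2(t,x)-u_1(t+\eta,x)\bigr].
\]

\begin{Lem}\label{lem:step}
Under the hypotheses of Theorem~\ref{thm:stab}, there are $\delta_0,C_0>0$ with the following property. If $2s\le\eta$, $a\le t\le b-2\eta$, and $\omega:=\eta+|\mu(t)|\le\delta_0$, then
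\[
 \mu(t+\eta/2)\ge\mu(t)-C_0\,\omega^2 .
\]
\end{Lem}
\begin{proof}
Write $t'=t+\eta/2$, $\mu=\mu(t)$ and $\mu'=\mu(t')$. Since $|\mu'-\mu|\le\Lambda\eta$, we have $|\mu'|\le C\omega$.

Let $x$ attain the maximum that defines $\mu$. Choose a $u_1$-calibrated curve $\gamma_1$ on $[0,t+\eta]$ ending at $x$, and call its initial point $y_1$. By \eqref{eq:close}, there is a $u_2$-calibrated curve $\gamma_2$ on $[0,t']$ whose initial point $y_2$ satisfies $d(y_1,y_2)\le s\le\omega$. Put $x'=\gamma_2(t')$ and $r_i=\phi_i(y_i)$. Let $p_i,q_i,\nu_i$ be the quantities \eqref{eq:pqnu} of $\gamma_i$, computed in a chart that contains both $y_1$ and $y_2$. By (F2) they are bounded, and $\nu_i\ge e^{-\kappa b}$. Define
\begin{equation}\label{eq:alpha}
 \alpha_1=\frac{\mu+\eta q_1}{\nu_1},\qquad\alpha_2=\frac{\mu'+\eta q_2}{\nu_2},
\end{equation}
so that $|\alpha_i|\le C\omega$.

We have $u_2(t,x)=u_1(t+\eta,x)+\mu$ and $u_1(t'+\eta,x')\ge u_2(t',x')-\mu'$. Insert these in \eqref{eq:dom}. Apply Lemma~\ref{lem:support} to $\gamma_1$ with $(\sigma,\rho)=(-\eta,\mu)$, and to $\gamma_2$ with $(\sigma,\rho)=(\eta,-\mu')$. If $\delta_0$ is small, then for all $z$ in a ball of fixed radius around $y_1$ that contains $y_2$ in its concentric half,
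\begin{align}
 \phi_2(z)&\ge r_1+\alpha_1+p_1\cdot(z-y_1)-C(|z-y_1|^2+\omega^2),\label{eq:I}\\
 \phi_1(z)&\ge r_2-\alpha_2+p_2\cdot(z-y_2)-C(|z-y_2|^2+\omega^2).\label{eq:II}
\end{align}
Taking $z=y_2$ in \eqref{eq:I} and $z=y_1$ in \eqref{eq:II} gives $|r_1-r_2|\le C\omega$.

We claim that
\begin{equation}\label{eq:gain}
 \alpha_2-\alpha_1\ge c\,|p_1-p_2|^2-C\omega^2 .
\end{equation}
Suppose first that $\phi_1$ is semiconcave. By \eqref{eq:dom} and Lemma~\ref{lem:support} with $\sigma=\rho=0$, a paraboloid with gradient $p_1$ touches $\phi_1$ from below at $y_1$. Hence $D\phi_1(y_1)=p_1$, and
\[
 \phi_1(z)\le r_1+p_1\cdot(z-y_1)+C|z-y_1|^2 .
\]
Combine this with \eqref{eq:II}, and bound $r_2$ from below by \eqref{eq:I} at $z=y_2$. Since $|y_1-y_2|\le C\omega$, the result is
\[
 \alpha_2-\alpha_1\ge(p_2-p_1)\cdot(z-y_2)-C|z-y_2|^2-C\omega^2 .
\]
The choice $z=y_2+\varepsilon(p_2-p_1)$, with a small fixed $\varepsilon>0$, proves \eqref{eq:gain}.

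If instead $\phi_2$ is semiconcave, then $\phi_2(z)\le r_2+p_2\cdot(z-y_2)+C|z-y_2|^2$. Combine this with \eqref{eq:I}, and bound $r_1$ from below by \eqref{eq:II} at $z=y_1$. We get
\[
 \alpha_2-\alpha_1\ge(p_1-p_2)\cdot(z-y_1)-C|z-y_1|^2-C\omega^2 ,
\]
and \eqref{eq:gain} follows in the same way.

The lifts of $\gamma_1$ and $\gamma_2$ solve the same system with $C^1$ right-hand side and stay in a fixed compact set. Their initial states differ by at most $C(|p_1-p_2|+\omega)$, and their final times differ by $\eta/2$. Gronwall's inequality gives
\[
 |\nu_1-\nu_2|+|q_1-q_2|\le C(|p_1-p_2|+\omega).
\]
By \eqref{eq:alpha} and \eqref{eq:gain},
\begin{align*}
 \mu'-\mu&=\nu_2(\alpha_2-\alpha_1)+(\nu_2-\nu_1)\alpha_1-\eta(q_2-q_1)\\
 &\ge c\,|p_1-p_2|^2-C\omega\,|p_1-p_2|-C\omega^2\ \ge\ -C_0\,\omega^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $m(t)=\max_M(u_2-u_1)(t,\cdot)$. This function is $2\Lambda$-Lipschitz on $[a,b]$, and $|\mu-m|\le\Lambda\eta$. Put
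\[
 C_1=e^{\kappa b}+2,\qquad m_*=\frac{\delta_0}{C_1},\qquad\ell=\min\Bigl\{\frac{m_*}{4\Lambda},\ \frac1{256\,\Lambda C_0C_1^2}\Bigr\}.
\]
We prove that
\begin{equation}\label{eq:double}
 m(t_0)\le\max\{2m(\bar t),\,64\Lambda s\}\qquad\text{whenever }a\le t_0<\bar t\le b\text{ and }\bar t-t_0\le\ell .
\end{equation}
Applying \eqref{eq:double} at most $\lceil b/\ell\rceil$ times gives the theorem.

Assume that $m_0:=m(t_0)>64\Lambda s$. If $m_0>m_*$, then $m(\bar t)\ge m_0-2\Lambda\ell\ge m_0/2$. So let $m_0\le m_*$ and choose
\[
 \eta=\frac{m_0}{32\Lambda}>2s .
\]
If $\bar t-t_0<2\eta$, then $m(\bar t)\ge m_0-4\Lambda\eta\ge m_0/2$.

In the remaining case, put $t_j=t_0+j\eta/2$, and let $J$ be the first index with $t_J>\bar t-2\eta$. Then $J\le2\ell/\eta$, so the choice of $\ell$ gives
\begin{equation}\label{eq:loss}
 J\,C_0C_1^2m_0^2\le m_0/4 .
\end{equation}
We show by induction that
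\[
 \mu(t_j)\ge m_0-\Lambda\eta-j\,C_0C_1^2m_0^2\qquad(0\le j\le J).
\]
This holds for $j=0$. If it holds for some $j<J$, then $\mu(t_j)>0$ by \eqref{eq:loss}. Also $\mu(t_j)\le e^{\kappa b}m_0+\Lambda\eta$ by \eqref{eq:forward}. Hence $\eta+|\mu(t_j)|\le C_1m_0\le\delta_0$, and Lemma~\ref{lem:step} gives the inequality for $j+1$. Finally,
\[
 m(\bar t)\ge m(t_J)-4\Lambda\eta\ge\mu(t_J)-5\Lambda\eta\ge\tfrac34m_0-6\Lambda\eta\ge m_0/2 .\qedhere
\]
\end{proof}

\begin{Cor}[Comparison and uniqueness]\label{cor:unique}
Suppose that $H$ is conformal or that one of $\phi_1,\phi_2\in\D$ is semiconcave. If $\tau^b_{\phi_1}\le\tau^b_{\phi_2}$ and $T^b\phi_2\le T^b\phi_1$, then $\phi_2\le\phi_1$.

Consequently, for conformal $H$, problem \eqref{eq:backward} has exactly one solution for each admissible pair. For general $H$, a semiconcave solution of \eqref{eq:backward} is the only solution in $\D$.
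\end{Cor}
\begin{proof}
The conformal case is contained in Theorem~\ref{thm:conformal}. In the other case, Theorem~\ref{thm:stab} with $s=0$ and arbitrary $a>0$ gives $u_2\le u_1$ on $(0,b]\times M$. Now apply Lemma~\ref{lem:initial}. The remaining assertions follow by exchanging the two data and using Theorem~\ref{thm:exist}.
\end{proof}

\begin{Rem}\label{rem:positive}
Every solution is semiconcave at each time $a>0$, and (L1)--(L4) are invariant under translation in time. So the corollary can be applied with initial time $a$. For every contact Tonelli Hamiltonian, and with no condition on $\phi\in\D$, the solution on $[a,b]\times M$ is determined by $u(b,\cdot)$ and by the cut time of $u(a,\cdot)$, truncated at $b-a$.
\end{Rem}

\subsection{Continuous dependence}
For upper semicontinuous $\theta_1,\theta_2:M\to[0,b]$, let $\mathsf d(\theta_1,\theta_2)$ be the Hausdorff distance between the compact sets $\{(y,t):0\le t\le\theta_i(y)\}$, for the maximum metric on $M\times[0,b]$. Clearly $\mathsf d(\theta_1,\theta_2)\le\|\theta_1-\theta_2\|_\infty$. Condition \eqref{eq:close} holds in both directions with $s=\mathsf d(\tau^b_{\phi_1},\tau^b_{\phi_2})$, so Theorem~\ref{thm:stab} gives the estimate stated in the introduction.

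We give the set of admissible pairs the metric $\|g_1-g_2\|_\infty+\mathsf d(\theta_1,\theta_2)$, and we give $\D$ the topology of $\Gamma$-convergence. Recall that $\phi_n$ $\Gamma$-converges to $\phi$ if, for each $y$, one has $\liminf\phi_n(y_n)\ge\phi(y)$ along all sequences $y_n\to y$, and $\phi_n(y_n)\to\phi(y)$ along one of them. Since $M$ is compact, this convergence is metrizable, every sequence has a $\Gamma$-convergent subsequence, minima converge, and limits of minimizers are minimizers \cite{DM}.

\begin{The}\label{thm:homeo}
The map $\phi\mapsto(T^b\phi,\tau^b_\phi)$ is a continuous surjection from $\D$ onto the set of admissible pairs. If $H$ is conformal, it is a homeomorphism. Moreover, $\Gamma$-convergence in $\D$ implies locally uniform convergence of the solutions on $(0,\infty)\times M$.
\end{The}
\begin{proof}
Surjectivity is Theorem~\ref{thm:exist}. Let $\phi_n$ $\Gamma$-converge to $\phi\in\D$, and let $(t_n,x_n)\to(t,x)$ with $t>0$. By (F1), the functions $y\mapsto A(t_n,y,x_n,\phi_n(y))$ $\Gamma$-converge to $y\mapsto A(t,y,x,\phi(y))$. Hence $T^{t_n}\phi_n(x_n)\to T^t\phi(x)$, which is locally uniform convergence. In addition, every limit point of minimizers for $T^{t_n}\phi_n(x_n)$ is a minimizer for $T^t\phi(x)$.

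The last fact shows that $y_n\in E_{t_n}(\phi_n)$ and $(y_n,t_n)\to(y,t)$ with $t>0$ imply $y\in E_t(\phi)$. So every limit point of the hypographs of $\tau^b_{\phi_n}$ belongs to the hypograph of $\tau^b_\phi$.

Conversely, let $0<t<\tau^b_\phi(y)$. By (C2), there is $x$ such that $y$ is the only minimizer for $T^t\phi(x)$. Minimizers $y_n$ for $T^t\phi_n(x)$ then converge to $y$, and $\tau^b_{\phi_n}(y_n)\ge t$. Such points $(y,t)$, together with $M\times\{0\}$, are dense in the hypograph of $\tau^b_\phi$. Therefore $\mathsf d(\tau^b_{\phi_n},\tau^b_\phi)\to0$, and the map is continuous.

Now let $H$ be conformal. The map is injective by Corollary~\ref{cor:unique}. Suppose that the pairs of $\phi_n$ converge to the pair of $\phi$. Then $\min\phi_n$ is bounded, so every subsequence has a further subsequence that $\Gamma$-converges to some $\psi\in\D$. By continuity, $\psi$ has the same pair as $\phi$, so $\psi=\phi$. Thus the inverse is continuous.
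\end{proof}

\section{Reconstruction, infinite horizon, and the cut locus}\label{sec:appl}

\subsection{A backward scheme}
Let $(g,\theta)$ be admissible and let $N\ge1$. Put $t_j=jb/N$ and $E_j=\{\theta\ge t_j\}$. Write $f|_E$ for the function equal to $f$ on $E$ and to $+\infty$ elsewhere. Starting from $u^N(b,\cdot)=g$, define successively for $j=N,\dots,1$
\begin{equation}\label{eq:scheme}
 u^N(t,\cdot)=T^t\Bigl[\bigl(\breve T^{t_j}u^N(t_j,\cdot)\bigr)\big|_{E_j}\Bigr],\qquad t_{j-1}\le t<t_j,\quad t>0 .
\end{equation}

\begin{Cor}\label{cor:scheme}
Let $\phi$ solve \eqref{eq:backward} and let $u=T^t\phi$. If $H$ is conformal, then $u^N\to u$ locally uniformly on $(0,b]\times M$. If $\phi$ is semiconcave and $H$ is any contact Tonelli Hamiltonian, then $|u^N-u|\le C_a/N$ on $[a,b]\times M$ for each $a>0$.
\end{Cor}
\begin{proof}
Let $\theta_N(y)$ be the largest $t_j$ not exceeding $\theta(y)$. The pair $(g,\theta_N)$ is admissible and $\|\theta_N-\theta\|_\infty\le b/N$. Let $\phi_N$ realize this pair, by Theorem~\ref{thm:exist}.

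For $t_{j-1}<t\le t_j$, every minimizer for $T^t\phi_N$ lies in $\{\theta_N\ge t\}=E_j$. On this set $\phi_N=\breve T^{t_j}T^{t_j}\phi_N$. Thus $T^t\phi_N$ satisfies \eqref{eq:scheme} for these $t$, and by continuity also for $t=t_{j-1}>0$. It follows that $u^N=T^t\phi_N$. The two assertions now follow from Theorems~\ref{thm:homeo} and~\ref{thm:stab}, since $|\min\phi_N|$ is bounded in terms of $g$.
\end{proof}

\subsection{The cut time alone}
Let $H=H(x,p)$ be an autonomous Tonelli Hamiltonian with critical value $c_H$. We use two theorems of Fathi. There is $v\in C(M)$ with $\breve T^tv=v+c_Ht$ for all $t>0$ \cite{Fa1}. For each continuous $\phi$, the functions $T^t\phi+c_Ht$ converge uniformly, as $t\to\infty$, to a weak KAM solution, that is, to a viscosity solution of $H(x,Dw)=c_H$ \cite{Fa2}. The second statement extends to $\D$, because $T^1\phi$ is continuous.

\begin{The}\label{thm:infinite}
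A function $\theta:M\to[0,\infty]$ is the cut time of some $\phi\in\D$ if and only if it is upper semicontinuous and attains the value $\infty$. If the weak KAM solutions of $H$ are unique up to additive constants, then $\theta$ determines $\phi$ up to an additive constant.
\end{The}
\begin{proof}
The nonempty compact sets $E_t(\phi)$ decrease in $t$, so they have a common point. This proves necessity. Since $v=\breve T^t(v-c_Ht)$ for every $t$, Lemma~\ref{lem:basic}(iii) gives $\tau_v\equiv\infty$. Sufficiency then follows from Proposition~\ref{prop:perron} with $b=\infty$.

Let $\tau_{\phi_1}=\tau_{\phi_2}$. Apply Theorem~\ref{thm:conformal} for every $b$, and in both orders. The maximum and the minimum of $(u_2-u_1)(t,\cdot)$ are then independent of $t>0$. As $t\to\infty$, this difference converges uniformly to a difference of weak KAM solutions, which is a constant $k$. Hence $u_2=u_1+k$ for all $t>0$, and $\phi_2=\phi_1+k$ by Lemma~\ref{lem:initial}.
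\end{proof}

The uniqueness hypothesis holds for $H=|p|^2/2$. It also holds whenever there is a single Mather measure, which is the case after adding a generic potential to any Tonelli Hamiltonian \cite{Ma}.

\subsection{Unrectifiable cut loci}
Theorem~\ref{thm:exist} turns irregular functions into irregular cut loci. For the Euclidean distance function, a planar cut locus of dimension two was constructed in \cite{BH}. The following statement is weaker as regards dimension, but it holds for every Hamiltonian and with a prescribed final profile.

\begin{Cor}\label{cor:nonrect}
Let $M=S^1$ and let $H$ be any contact Tonelli Hamiltonian. Every reachable $g$ with $E^*(g)\ne S^1$ has a Lipschitz control for which $\Cut(u)$ does not have $\sigma$-finite $\mathcal H^1$ measure. In particular, this cut locus is not countably $1$-rectifiable.
\end{Cor}

Such profiles always exist. If $\psi$ is finite at a single point, then $E^*(T^b\psi)$ is that point.

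\begin{proof}
Take a closed arc $I$ disjoint from $E^*(g)$, and a point $y_*\in E^*(g)$. Choose a continuous $\theta:S^1\to[b/2,b]$, equal to $b$ outside $I$, such that $\{\theta=t\}$ is uncountable for every $t$ in some interval $J\subset(b/2,b)$. An affine function of one coordinate of a Peano curve, placed on a subarc, has this property. Theorem~\ref{thm:exist} gives a Lipschitz control with $\tau_\phi^b=\theta$.

The local maximum values of $\theta$ form a countable set. Fix $t\in J$ outside it. For each $y$ with $\theta(y)=t$, choose a calibrated curve on $[0,t]$ from $y$, and let $X(y)$ be its endpoint. By (C2) and $\tau_\phi(y)=t$, the point $(t,X(y))$ belongs to $\Cut(u)$.

Let $y_1<y_2<y_3$ be three points of $\{\theta=t\}$, in the order of $I$. Since $y_2$ is not a local maximum, there is $z\in(y_1,y_3)$ with $\theta(z)>t$. Take calibrated curves from $z$ and from $y_*$ that extend beyond time $t$. By (C2), on $[0,t]$ they meet neither each other nor the curves from $y_1$ and $y_3$. They cut the cylinder $[0,t]\times S^1$ into two parts, one containing the curve from $y_1$ and the other the curve from $y_3$. Hence $X(y_1)\ne X(y_3)$.

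So $X$ is at most two-to-one, and the slice of $\Cut(u)$ at time $t$ is uncountable. By Eilenberg's inequality \cite[2.10.25]{Fe}, almost all slices of a set of $\sigma$-finite $\mathcal H^1$ measure are countable.
\end{proof}

\appendix
\section{Estimates for the fundamental solutions}\label{app}

\subsection*{Proof of Lemma~\ref{lem:initial}}
Let $t\le1$. By (L3), a solution of \eqref{eq:scalar} satisfies $\dot U=L(s,\xi,\dot\xi,0)+k(s)U$ with $|k|\le\kappa$. Therefore
\[
 U(t)=e^{\int_0^tk}\,U(0)+\int_0^te^{\int_s^tk}\,L(s,\xi,\dot\xi,0)\,ds .
\]
The constant curve gives $\limsup_{t\downarrow0}T^t\phi(x)\le\phi(x)$.

For the opposite inequality, fix a real number $r<\phi(x)$. Since $\phi$ is lower semicontinuous and bounded below, there is $N>0$ with $\phi(y)\ge r-Nd(x,y)$ for all $y$. By (L2), $L(s,\xi,v,0)\ge2N|v|-C_N$. The displayed formula and (F1) give
\[
 A(t,y,x,\phi(y))\ge r-(e^{\kappa t}-1)|r|-C_Nte^{\kappa t}+(2e^{-\kappa t}-e^{\kappa t})\,Nd(x,y).
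\]
The last term is nonnegative for small $t$. Hence $\liminf_{t\downarrow0}T^t\phi(x)\ge r$.\qed

\subsection*{Proof of Lemma~\ref{lem:support}}
Write $\breve A_{s,s'}(y,x,r)$ for the analogue of $\breve A$ on the time interval $[s,s']$. By (F2), along all the lifts under consideration we have $|\dot\gamma|\le\lambda$ and $|U|\le\lambda$ for one constant $\lambda$. By \cite[Proposition~A.2 and Remark~A.3]{CCS}, there is $\ell\in(0,a/3)$ such that $\breve A_{s,s'}(y,x,r)$ is jointly $C^2$ near the compact set
\[
 0\le s\le b,\qquad\ell/2\le s'-s\le2\ell,\qquad d(y,x)\le(\lambda+1)(s'-s),\qquad|r|\le\lambda+1 .
\]
On this set the optimal curve is unique. In terms of its lift, and with $w=\exp\int_s^{s'}H_u$, the same reference gives
\[
 D_y\breve A_{s,s'}=P(s),\qquad\partial_r\breve A_{s,s'}=w,\qquad\partial_{s'}\breve A_{s,s'}=w\,H(s',x,P(s'),r).
\]

Solve \eqref{eq:scalar} along the given curve $\gamma$, and let $\mathcal E$ be the map that sends the value at time $t-\ell$ to the value at time $\ell$. Since $L\in C^2$, this map is $C^2$, with uniform bounds on bounded sets. Since $L_u=-H_u$ along the lift, its derivative at $U(t-\ell)$ is $\exp\int_\ell^{t-\ell}H_u$. Define
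\[
 S(z,\sigma,\rho)=\breve A_{0,\ell}\Bigl(z,\gamma(\ell),\mathcal E\bigl(\breve A_{t-\ell,\,t+\sigma}(\gamma(t-\ell),x,U(t)+\rho)\bigr)\Bigr).
\]
This is the initial value of the solution of \eqref{eq:scalar} along one particular curve from $z$ to $x$, with value $U(t)+\rho$ at time $t+\sigma$. Hence $S(z,\sigma,\rho)\le\breve A(t+\sigma,z,x,U(t)+\rho)$.

Subarcs of $\gamma$ are optimal, so $S(y,0,0)=U(0)$. At this point the chain rule gives
\[
 D_zS=p,\qquad\partial_\rho S=1/\nu,\qquad\partial_\sigma S=-q/\nu .
\]
The second derivatives of $S$ are uniformly bounded on a neighborhood of $(y,0,0)$ of uniform size. Taylor's formula completes the proof.\qed

\end{document}
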